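# Hecke endomorphism algebras at good primes are cellular and Ringel self-dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Parshall and Scott constructed analogues of the $q$-Schur algebra for all Lie types and proved that they are quasi-hereditary at good primes. We prove that at good primes these algebras are also, up to Morita equivalence, cellular and Ringel self-dual, and that the Kazhdan–Lusztig order is a highest weight order. At every bad prime they have infinite global dimension. Over $\mathbb C$ they recover category $\mathcal O$ of the rational Cherednik algebra, including at $q=-1$ and for unequal parameters. Hence the Kazhdan–Lusztig order is a highest weight order for that category too.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system with a weight function $L$, where $L(s)\in\mathbb Z_{>0}$. Put $\mathcal Z=\mathbb Z[v^{\pm1}]$, $q=v^2$ and $v_s=v^{L(s)}$. Let $H$ be the Hecke algebra, with $(T_s-v_s)(T_s+v_s^{-1})=0$.

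We assume Lusztig's properties P1–P15 [Lu, Ch. 14] for $W$ and its standard parabolic subgroups $W_I$. They are known for equal parameters and for all parameters arising from finite groups of Lie type [Lu, GJ]. In those cases our results are unconditional.

### Previous results

For equal parameters, [DPS18, Thm. 5.2] proves that the algebra $A^\dagger=\operatorname{End}_H(T^\dagger)$ of [DPS17] is split quasi-hereditary after inverting $q+1$ and the bad primes.

The strongest general result I know is in [DPS22]. For all Lie-type parameters, it constructs a standardly stratified $\mathcal Z$-algebra $A^+=\operatorname{End}_H(T^+)$ from a height function on cells. After the bad primes are inverted, $A^+$ is quasi-hereditary and standardly based. A standard basis is weaker than a cellular basis, since it involves no anti-involution.

A comparison with Cherednik category $\mathcal O$ is proved in [DPS15] for equal parameters and $q\ne-1$. It extends Rouquier's type $A$ theorem [Ro]. An explicit model in type $D$, under a separation condition, is given in [LNX].

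Dualities are known in special situations. These include the $q$-Schur algebra [Do], the cellular covers of Webster and Bowman in type $B$ [We, Bo], and category $\mathcal O$ over $\mathbb C$ [GGOR]. Geck proved that $H$ itself is cellular at good primes [Ge07].

### New results

For two-sided cells write $b<c$ if $c<_{LR}b$, so that $\{w_0\}$ is the largest cell. A *height function* is a strictly increasing integer-valued function on cells. Each $\lambda\in\operatorname{Irr}W$ occurs in exactly one two-sided cell module $B_c$, and we then write $\lambda\in c$. The *Kazhdan–Lusztig order* on $\operatorname{Irr}W$ has $\lambda<\mu$ when $\lambda\in b$, $\mu\in c$ and $b<c$.

A *base ring* is a regular Noetherian domain $R$ of dimension at most $2$ that is flat over $\mathcal Z$. Let $J=J(W)$ be Lusztig's asymptotic ring. Call $R$ *good* if every $R\otimes J(W_I)$ is a product of matrix algebras over $R$.

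For a Weyl group, $\mathbb F_p\otimes J$ is semisimple exactly when $p$ is good for $(W,L)$, and good primes remain good for parabolic subgroups. The ring $\mathcal Z^\natural=\mathcal Z[1/p:p\text{ bad}]$ is then good [Ge07, GJ]. Its finitely generated projective modules are free [Sw].

In §4 we define, over any base ring and without a height function, an exact category $\mathscr A$ of $H$-modules filtered by cell modules. For a projective generator $P$ of $\mathscr A$, put $A_R=\operatorname{End}_H(P)^{\rm op}$ and $A=A_{\mathcal Z}$. The algebra $A_R$ is Morita equivalent to $R\otimes A$.

**Theorem A.** *Let $R$ be good, for example $R=\mathcal Z^\natural$.*

1. *$A_R$ is split quasi-hereditary for the Kazhdan–Lusztig order.*
2. *The dual $P^*$ is again a projective generator. Thus replacing $P$ by $P\oplus P^*$ does not change the Morita class of $A_R$.*
3. *After this replacement, $A_R$ is isomorphic to its Ringel dual as a quasi-hereditary algebra, with $\lambda$ corresponding to $\lambda\otimes\mathrm{sgn}$.*
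4. *After this replacement, if finitely generated projective $R$-modules are free, then $A_R$ is cellular in the sense of [GL]. Its cell modules are its standard modules.*

In particular, in case (4), every specialization to a field has a duality fixing all simple modules.

**Theorem B.**

1. *For Lie-type parameters and every height function, $A^+$ is Morita equivalent to $A$. So is $A^\dagger$ after the elements $v_s+v_s^{-1}$ are inverted.*
2. *Let $k\in\mathbb C$ with $\operatorname{Re}k>0$. The module category of the specialization of $A$ at $v=e^{\pi ik}$ is equivalent to the Cherednik category $\mathcal O_k$ with parameters $kL(s)$, and standard modules correspond. Hence $\mathcal O_k$ is a highest weight category for the Kazhdan–Lusztig order.*
3. *For a field $F$ that is a $\mathcal Z$-algebra, the following are equivalent: $F\otimes A$ is quasi-hereditary; it has finite global dimension; $F\otimes J$ is semisimple.*

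By B(1), Theorem A strengthens the theorems of [DPS18] and [DPS22]. By B(3), no bad prime can be allowed in A(1). I do not know whether A(2) holds at bad primes.

The main new result is A(2). Its proof uses an induction on the rank, based on the fact that half of the indecomposable projectives and half of the indecomposable injectives come from proper parabolic subgroups.

Several supporting ideas are borrowed. The reduction to height one primes follows [DPS18]. The passage from $\operatorname{Hom}$ to $\operatorname{Ext}^1$ follows [Ro, DPS15]. Projectives are constructed as in [DR, DPS17]. Our exact structure simplifies that of [DPS22], and a related enlargement of the KZ functor appears in [Lo].

## 2. Cells and admissible sequences

Work over a base ring $R$ with fraction field $K$, and write $H$ for $R\otimes H$. A *lattice* is a finitely generated left $H$-module that is projective over $R$. The module of homomorphisms between two lattices is reflexive, hence projective over $R$.

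We regard right modules as left modules through $T_w\mapsto T_{w^{-1}}$. The symmetrizing trace gives
$$M^*:=\operatorname{Hom}_R(M,R)\cong\operatorname{Hom}_H(M,H).$$
Let $M^\#$ be the twist of $M$ by $T_s\mapsto-T_s^{-1}$, and put $DM=(M^*)^\#$.

Let $(C_w)$ be the Kazhdan–Lusztig basis, with $C_s=T_s+v_s^{-1}$. A *based module* is a quotient of two left ideals spanned by elements of this basis. We use the following standard facts.

**(F1)** The ideal $C_sH$ is spanned by the $C_w$ with $sw<w$, and $T_sC_w=v_sC_w$ for these $w$. The same holds on the right. The anti-involution above sends $C_w$ to $C_{w^{-1}}$ and preserves two-sided cells [Lu, Chs. 5, 6, 14].

**(F2)** We have $J=\prod_cJ_c$, where each $J_c$ is a symmetric $\mathbb Z$-algebra, and $\mathbb Q\otimes J$ is semisimple. There is an algebra homomorphism $\phi:H\to R\otimes J$, defined over $\mathcal Z$, along which $R\otimes J_c$ pulls back to $B_c$. No prime number divides $\det\phi\in\mathcal Z$. The module $B_c$ is the direct sum of its left cell modules [Lu, Chs. 18, 20].

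**(F3)** We have $DB_c\cong B_{cw_0}$, and $c\mapsto cw_0$ reverses the order [Lu, Ch. 11].

**(F4)** A left cell module induced from a parabolic subalgebra $H_I$ is a based module [Ge03]. The restriction of a based module to $H_I$ has a filtration by spans of basis elements whose sections are left cell modules [Lu, Ch. 9].

**(F5)** For a reflection $r$ conjugate to $s\in S$, put $L_r=L(s)$. Define
$$\kappa(\lambda)=\sum_rL_r\,\lambda(r)/\lambda(1).$$
Then $\kappa$ is constant on cells and is a height function [GGOR, §6; CGG, §4]. Clearly $\kappa(\lambda\otimes\mathrm{sgn})=-\kappa(\lambda)$.

By (F2), $H_K\cong\prod_cK\otimes J_c$. Let $1_c$ denote the corresponding central idempotents. For a set $U$ of cells, put
$$M[U]=M\cap\bigoplus_{c\in U}1_cM_K.$$
If $U$ is an upper set, then $H[U]$ is the ideal spanned by the $C_w$ belonging to cells in $U$.

Suppose $R$ is good. The column modules of $R\otimes J$ pull back to lattices $S_\lambda$ with
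$$B_c\cong\bigoplus_{\lambda\in c}S_\lambda^{\oplus\lambda(1)},\qquad \operatorname{Hom}_H(S_\lambda,S_\mu)=\delta_{\lambda\mu}R.$$
Tits' deformation theorem attaches to each lattice $M$ a character $\operatorname{ch}M$ of $W$. It commutes with induction and restriction, and satisfies $\operatorname{ch}M^*=\operatorname{ch}M$ and $\operatorname{ch}M^\#=\mathrm{sgn}\cdot\operatorname{ch}M$ [GP, Ch. 9]. Every simple $H_K$-module has a nondegenerate invariant symmetric form [GJ, §1.4].

Return to an arbitrary base ring. Put
$$M^s=\{m\in M:T_sm=v_sm\}=\operatorname{Hom}_H(HC_s,M).$$
A short exact sequence is *admissible* if it stays exact under $M\mapsto M^s$ for every $s\in S$.

These are the sequences that are exact relative to $G=\bigoplus_sHC_s$, so they form an exact structure [AS]. Their classes form the subfunctor
$$\mathrm E(M,N)=\ker\Big(\operatorname{Ext}^1_H(M,N)\to\operatorname{Hom}_R\big(\operatorname{Hom}_H(G,M),\operatorname{Ext}^1_H(G,N)\big)\Big).$$
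It has the usual six-term exact sequences with $\operatorname{Hom}_H$. The formula shows that it commutes with flat base change.

If $M$ is based, then $M^s$ is spanned by the $C_w$ with $sw<w$. Indeed, this span is saturated and contains $C_sm=(v_s+v_s^{-1})m$ for each $m\in M^s$. Hence filtrations by spans of basis elements, including those in (F4), are admissible.

## 3. A vanishing theorem

Fix $k\in\mathbb C$ with $\operatorname{Re}k>0$. Let $R_k=\mathbb C[[h]]$ with $v=e^{\pi i(k+h)}$. This is a good base ring. A bar denotes reduction modulo $h$.

Let $V$ be the complex reflection representation, and put $k_r=(k+h)L_r$. The rational Cherednik algebra over $R_k$ is generated by $R_k[V]$, $W$ and the Dunkl operators
$$\partial_y-\sum_rk_r\frac{\alpha_r(y)}{\alpha_r}(1-r),\qquad y\in V.$$
Let $\widehat{\mathcal O}$ be its category $\mathcal O$, whose specialization at $h=0$ is $\mathcal O_k$. We use the following results of [GGOR, §§2, 3, 5, 6] and [Ro, §5].

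* $\widehat{\mathcal O}$ is a highest weight category for the order given by $\kappa$. Its standard objects are $\Delta_{\mathcal O}(\lambda)=R_k[V]\otimes\lambda$.
* Horizontal sections over $V^{\rm reg}$ give an exact functor $\mathrm{KZ}:\widehat{\mathcal O}\to H\text{-mod}$, compatible with reduction modulo $h$. The generator $T_s$ acts as $v_s$ times the half-turn monodromy.
* $\mathrm{KZ}$ is fully faithful on projectives, and $H$ is the image of a projective. The module $\mathrm{KZ}\,\Delta_{\mathcal O}(\lambda)$ is a lattice with character $\lambda$.
* The connections attached to objects of $\mathcal O_k$ have regular singularities.

We also have $\mathrm{KZ}\,\Delta_{\mathcal O}(\lambda)\cong S_\lambda$ [GGOR, §6; CGG, §4]. To recall why, the standard filtration and the cell filtration of $H$, both grouped by $\kappa$, consist of saturated submodules and agree over $K$. They therefore coincide, and Krull–Schmidt applies.

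**Proposition 3.1.** *$\mathrm{KZ}$ sends short exact sequences of standardly filtered objects to admissible sequences. If $M,M'$ are standardly filtered and every morphism $\bar M\to\bar M'$ lifts to $M\to M'$, then $\mathrm E(\mathrm{KZ}\,M,\mathrm{KZ}\,M')=0$.*

*Proof.* As an $R_k[V]\rtimes W$-module, $M$ is the tensor product of $R_k[V]$ with a representation of $W$. Take a general point $p$ of the wall of $s$ and an $s$-stable transverse disc with coordinate $x=\alpha_s$. By the formula for the Dunkl operators, horizontal sections on this disc satisfy
$$xu'=-k_s(1-s)u+x\,\Omega(x)u,\tag{1}$$
where $\Omega$ is holomorphic. Analytic statements are understood modulo each power of $h$.

The scalar $k_s$ is a unit, and $j+k_s(1-s)$ is invertible for every integer $j\ge1$. By the power series method, $u\mapsto u(0)$ identifies the solutions holomorphic at $0$ with the $s$-fixed part of the fibre of $M$ at $p$.

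These solutions are $s$-invariant by uniqueness, so they lie in $(\mathrm{KZ}\,M)^s$. A basis of them remains independent modulo $h$, so they form a direct summand of $\mathrm{KZ}\,M$. Comparing characters shows that this summand has the same rank as $(\mathrm{KZ}\,M)^s$.

Thus $(\mathrm{KZ}\,M)^s$ is exactly the module of holomorphic solutions. Its reduction is the space of holomorphic solutions for $\bar M$. Taking the $s$-fixed part of a fibre is exact on standardly filtered objects, which proves the first assertion.

Put $X=\mathrm{KZ}\,M$ and $N=\mathrm{KZ}\,M'$. The module $\mathrm E(X,N)$ has finite length, so it suffices to show that any class $\xi$ in it with $h\xi=0$ vanishes. Such a class is the pullback of
$$0\to N\xrightarrow{h}N\to\bar N\to0$$
along some $g:X\to\bar N$. Admissibility says that $g(X^s)$ lies in the image of $N^s$. In other words, $g$ preserves holomorphic solutions at each wall.

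By the Riemann–Hilbert correspondence, $g$ comes from an algebraic $W$-equivariant morphism of connections
$$\psi:\bar M|_{V^{\rm reg}}\to\bar M'|_{V^{\rm reg}}.$$
Suppose that on our disc $\psi=\psi_jx^j+\cdots$ with $j<0$ and $\psi_j\ne0$. Equation (1) gives
$$j\psi_j=kL(s)\,(s\psi_j-\psi_js).$$
If $se=-e$, then $j\psi_je=kL(s)(s+1)\psi_je$. The eigenvalues of $kL(s)(s+1)$ have nonnegative real part, so $\psi_je=0$.

Hence $\psi_je\ne0$ for some $e$ with $se=e$. Then $\psi$ sends the holomorphic solution with initial value $e$ to a solution with a pole, a contradiction.

So $\psi$ has no pole along any reflecting hyperplane, and it is a morphism $\bar M\to\bar M'$. It lifts by hypothesis. Therefore $g$ lifts to $N$, and $\xi=0$. ∎

**Lemma 3.2.** *If $\mathrm E(B_b,B_c)=0$ over every $R_k$, then it vanishes over every base ring.*

*Proof.* By flatness it suffices to work over $\mathcal Z$. We first check the vanishing at each height one prime $\mathfrak p$.

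If $\mathfrak p$ is generated by a prime number, then $\phi$ is an isomorphism at $\mathfrak p$, so $B_b$ is projective there. Otherwise $\mathfrak p$ has a complex zero $e^{\pi ik}$ with $\operatorname{Re}k>0$, and $\mathcal Z_{\mathfrak p}\to R_k$ is faithfully flat.

Now write $\operatorname{Ext}^1_H(B_b,B_c)=\mathrm{Der}/\mathrm{Inn}$, using derivations of $H$ with values in $\operatorname{Hom}_{\mathcal Z}(B_b,B_c)$. The module $\mathrm{Der}$ is torsion-free, and
$$\mathrm{Inn}\cong\operatorname{Hom}_{\mathcal Z}(B_b,B_c)/\operatorname{Hom}_H(B_b,B_c).$$
The denominator is zero if $b\ne c$. If $b=c$, it consists of the right multiplications on $\mathcal Z\otimes J_c$, and evaluation at $1$ splits its inclusion.

Thus $\mathrm{Inn}$ is projective over $\mathcal Z$, so it is the intersection of its height one localizations. A derivation representing an admissible class lies in all of them, hence is inner. ∎

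**Corollary 3.3.** *Over any base ring, $\mathrm E(B_b,B_c)=0$ if $\kappa(b)\ge\kappa(c)$.*

*Proof.* If $\kappa(\lambda)\ge\kappa(\mu)$, the space of morphisms $\overline{\Delta_{\mathcal O}(\lambda)}\to\overline{\Delta_{\mathcal O}(\mu)}$ is $\delta_{\lambda\mu}\mathbb C$. Apply Proposition 3.1 and Lemma 3.2. ∎

## 4. The exact category

Let $\mathscr A$ be the category of lattices having a finite admissible filtration with each section in some $\operatorname{add}B_c$. We give it the admissible exact structure. It contains all based modules.

Call a function $f$ on cells *sorting* if $\mathrm E(B_b,B_c)=0$ whenever $f(b)\ge f(c)$. By Corollary 3.3, $\kappa$ is sorting. Given a sorting function, put
$$M_{\ge i}=M[\{f\ge i\}],\qquad \operatorname{gr}_iM=M_{\ge i}/M_{>i},\qquad B^{(i)}=\bigoplus_{f(c)=i}B_c.$$

**Lemma 4.1.** *For $M\in\mathscr A$, the filtration $(M_{\ge i})$ is admissible and $\operatorname{gr}_iM\in\operatorname{add}B^{(i)}$. The functors sending $M$ to $M_{\ge i}$, $M/M_{\ge i}$ and $\operatorname{gr}_iM$ are exact on $\mathscr A$. The last sends admissible sequences to split ones. Also, $\mathscr A$ is closed under direct summands.*

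*Proof.* Two adjacent sections in the wrong order, or with equal values of $f$, form a split extension. We may therefore reorder and group the sections by $f$. The resulting submodules are saturated, so they are the $M_{\ge i}$. This filtration is functorial, so its properties pass to summands.

Let $0\to M'\to M\to M''\to0$ be admissible in $\mathscr A$. We have $\mathrm E(M''_{\ge i},M'/M'_{\ge i})=0$. Hence the pullback to $M''_{\ge i}$ is the pushout of an admissible sequence
$$0\to M'_{\ge i}\to X\to M''_{\ge i}\to0.$$
The module $X$ embeds in $M$ with torsion-free quotient, so $X=M_{\ge i}$. The nine lemma, applied to the modules and to their submodules $(-)^s$, gives the other exactness claims. Splitting follows from $\mathrm E(B^{(i)},B^{(i)})=0$. ∎

**Lemma 4.2.** *For $X\in\operatorname{add}B_c$ there is an admissible sequence $0\to N\to P_X\to X\to0$ in $\mathscr A$ with $P_X$ projective and $N=N_{>f(c)}$.*

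*Proof.* Start with $X$ and run through the values $i>f(c)$ in increasing order. Suppose the current module $X'$ satisfies $\mathrm E(X',B^{(j)})=0$ for $j<i$. A finite generating set of $\mathrm E(X',B^{(i)})$ defines an admissible sequence
$$0\to(B^{(i)})^n\to X''\to X'\to0.$$
Its connecting map onto $\mathrm E(X',B^{(i)})$ is surjective, and $\mathrm E(B^{(i)},B^{(j)})=0$ for $j\le i$. So $\mathrm E(X'',B^{(j)})=0$ for $j\le i$. The last module obtained is projective. ∎

A *projective generator* is a projective $P\in\mathscr A$ such that each $B_c$ is an admissible quotient of an object of $\operatorname{add}P$, with kernel in $\mathscr A$. By the horseshoe lemma, every object of $\mathscr A$ is then such a quotient.

Hence $\operatorname{add}P$ consists of all projectives, and $A_R=\operatorname{End}_H(P)^{\rm op}$ is unique up to Morita equivalence. Flat extensions of base rings preserve projective generators.

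Computing with projective presentations shows that $\operatorname{Hom}_H(P,-)$ is exact and fully faithful on $\mathscr A$, and that
$$\mathrm E(M,N)\cong\operatorname{Ext}^1_{A_R}\big(\operatorname{Hom}_H(P,M),\operatorname{Hom}_H(P,N)\big).\tag{2}$$

Write $\mathscr A_I$ for the category attached to $W_I$.

**Lemma 4.3.** *$D$ is an exact duality of $\mathscr A$. Induction and restriction are exact functors between $\mathscr A_I$ and $\mathscr A$. They preserve projectives and injectives, and commute with $*$, $\#$ and $D$.*

*Proof.* The functor $M\mapsto M/M^s$ is exact on admissible sequences. It has $R$-projective values on cell modules, hence on $\mathscr A$. Since $(DM)^s=\operatorname{Hom}_R(M/M^s,R)$, the first claim follows from (F3).

Restriction clearly preserves admissibility. By the Mackey formula, $(\operatorname{Ind}M)^s$ is naturally a direct sum of copies of $M$ and of modules $M^{s'}$ with $s'\in I$. So induction preserves admissibility too. By (F4), both functors preserve our categories.

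The projection $\pi:H\to H_I$ that kills $T_w$ for $w\notin W_I$ makes $H$ a Frobenius extension of $H_I$. Thus induction and restriction are biadjoint and commute with $*$. They evidently commute with $\#$. Exact biadjoint functors preserve projectives and injectives. ∎

## 5. Duals of projectives are projective

In this section $R$ is good and the sorting function is $\kappa$. An *exact functor* will mean an $R$-linear exact functor from $\mathscr A$ to finitely generated projective $R$-modules. Examples are
$$\operatorname{Hom}_H(P,-),\qquad \Phi_Y=\operatorname{Hom}_R(\operatorname{Hom}_H(-,Y),R),\qquad \Gamma_\mu=\operatorname{Hom}_H(S_\mu,\operatorname{gr}_{\kappa(\mu)}-),$$
where $P$ is projective and $Y$ is injective.

For an exact functor $\Phi$, right multiplication on $H$ makes $\Phi(H)$ an $H$-module. In the first two examples this module is $P^*$ and $Y^*$ respectively.

**Lemma 5.1.** *Let $\Phi$ be exact. Then $\Phi(B_c)\in\operatorname{add}B_c$. Moreover, $\Phi$ takes every chain of ideals $H[U]$, with $U$ an upper set, to an admissible filtration of $\Phi(H)$. In particular, $\Phi(H)\in\mathscr A$ and $\Phi(H)[U]=\Phi(H[U])$.*

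*Proof.* As a bimodule, $B_c=\bigoplus_{\lambda\in c}S_\lambda\otimes_R\operatorname{Hom}_H(S_\lambda,B_c)$. Hence
$$\Phi(B_c)=\bigoplus_{\lambda\in c}\Phi(S_\lambda)\otimes_R\operatorname{Hom}_H(S_\lambda,B_c).$$
Each $\operatorname{Hom}_H(S_\lambda,B_c)$ is a summand of the right module $B_c$. By (F1), viewed as a left module it lies in $\operatorname{add}B_c$. Its character is $\lambda$.

Let $X=H[U]/H[U']$ for upper sets $U'\subseteq U$. Let $X_s$ be the based left submodule spanned by the $C_w$ with $ws<w$. Right multiplication by $T_s$ is $v_s$ on $X_s$ and $-v_s^{-1}$ on $X/X_s$. The sequence
$$0\to\Phi(X_s)\to\Phi(X)\to\Phi(X/X_s)\to0$$
is exact with torsion-free terms. Therefore $\Phi(X)^s=\Phi(X_s)$.

The assignment $X\mapsto X_s$ takes the short exact sequences coming from a chain of upper sets to sequences of based modules. These are admissible, so $\Phi$ keeps them exact. This proves admissibility. ∎

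Now assume in addition that $R$ is complete local, so that Krull–Schmidt holds. Lemma 4.2 gives for each $\lambda$ an indecomposable projective $P(\lambda)$ with an admissible surjection onto $S_\lambda$. The kernel lies in $\mathscr A$ and has only constituents with $\kappa>\kappa(\lambda)$.

The sum of the $P(\lambda)$ is a projective generator, so they are all the indecomposable projectives. By unitriangularity, their characters form a basis of the character ring of $W$. The proof of Lemma 5.1 also gives $\Gamma_\mu(H)\cong S_\mu$.

**Lemma 5.2.** *If $\kappa(\lambda)<0$, then $P(\lambda)$ is a summand of $\operatorname{Ind}Q$ for some $I\subsetneq S$ and some projective $Q\in\mathscr A_I$.*

*Proof.* Let $(\ell_\mu)$ be the basis dual to $(\operatorname{ch}P(\mu))$ under the inner product of characters. Then
$$\ell_\lambda=\lambda+\sum_{\kappa(\nu)<\kappa(\lambda)}m_\nu\nu.$$
The multiplicity of $P(\lambda)$ in the projective $\operatorname{Ind}Q$ is $\langle\operatorname{Res}\ell_\lambda,\operatorname{ch}Q\rangle$. If all these multiplicities vanish, then $\ell_\lambda$ restricts to zero on every proper $W_I$.

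Solomon's formula $\mathrm{sgn}=\sum_I(-1)^{|I|}\operatorname{Ind}_{W_I}^W1$ then gives
$$\mathrm{sgn}\cdot\ell_\lambda=(-1)^{|S|}\ell_\lambda.$$
So $\lambda\otimes\mathrm{sgn}$ occurs in $\ell_\lambda$. This forces $-\kappa(\lambda)\le\kappa(\lambda)$, a contradiction. ∎

For an exact functor $\Phi$ and a projective $P$, identify $P^*$ with $\operatorname{Hom}_H(P,H)$ and define
$$\theta_{\Phi,P}:\Phi(P)\to\operatorname{Hom}_H(P^*,\Phi(H)),\qquad \theta_{\Phi,P}(x)(g)=\Phi(g)x.$$
This map is natural and additive in $\Phi$ and $P$. It has three further properties.

**(a)** *It is injective.* Since $H_K$ is semisimple, some nonzero scalar multiple of $\mathrm{id}_P$ factors through a free $H$-module. So the kernel is torsion, hence zero.

**(b)** *Let $0\to\Phi'\to\Phi\to\Phi''\to0$ be a short exact sequence of exact functors. Bijectivity for $\Phi$ implies bijectivity for $\Phi'$. Bijectivity for $\Phi'$ and $\Phi''$ implies it for $\Phi$.* Indeed, (a) and the snake lemma give an exact sequence
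$$0\to\operatorname{coker}\theta_{\Phi',P}\to\operatorname{coker}\theta_{\Phi,P}\to\operatorname{coker}\theta_{\Phi'',P}.$$

**(c)** *Let $Q$ be projective in $\mathscr A_I$, and let $\Psi$ be exact on $\mathscr A_I$. Adjunction gives identifications*
$$\theta_{\Phi,\operatorname{Ind}Q}=\theta_{\Phi\circ\operatorname{Ind},Q},\qquad \theta_{\Psi\circ\operatorname{Res},P}=\theta_{\Psi,\operatorname{Res}P}.$$
For the first, $g\mapsto\operatorname{Ind}g$ exhibits $(\operatorname{Ind}Q)^*$ as the module induced from $Q^*$, and we restrict along this map. For the second, $g\mapsto\pi g$ identifies $\operatorname{Hom}_H(P,H)$ with $\operatorname{Hom}_{H_I}(P,H_I)$. Also,
$$\Psi(\pi):\Psi(H)=\Psi(H_I)\otimes_{H_I}H\to\Psi(H_I)$$
exhibits $\Psi(H)$ as a coinduced module. The identification is then the equation $\Psi(\pi)\Psi(g)=\Psi(\pi g)$.

**Proposition 5.3.** *Let $R$ be good, complete and local, and let $P\in\mathscr A$ be projective. Then $\theta_{\Phi,P}$ is bijective for every exact $\Phi$, and $P^*$ is projective in $\mathscr A$.*

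*Proof.* We prove both assertions by induction on $|S|$. We may take $P=P(\lambda)$. By Lemma 5.1, $P^*\in\mathscr A$.

If $\kappa(\lambda)<0$, then $P$ is a summand of some $\operatorname{Ind}Q$ as in Lemma 5.2. Both assertions follow from the inductive hypothesis, (c) and Lemma 4.3. So assume $\kappa(\lambda)\ge0$.

*Step 1: auxiliary injectives.* Let $j=\kappa(\mu)>\kappa(\lambda)$, and put $Y=DP(\mu\otimes\mathrm{sgn})$. This object is injective. Its character is $\mu$ plus constituents with $\kappa<j$.

Since $j>0$, Lemma 5.2 shows that $Y$ is a summand of $\operatorname{Ind}DQ$, with $Q$ projective in $\mathscr A_I$ for some $I\subsetneq S$. This has two consequences.

* The functor $\Phi_Y$ is a summand of $\Phi_{DQ}\circ\operatorname{Res}$. By (c) and induction, $\theta_{\Phi_Y,P}$ is bijective.
* The module $Y^*$ is a summand of $\operatorname{Ind}D(Q^*)$. By induction $Q^*$ is projective, so $Y^*$ is injective.

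For $M\in\mathscr A$ we have natural decompositions
$$\operatorname{gr}_iM=\bigoplus_{\kappa(\nu)=i}S_\nu\otimes_R\Gamma_\nu(M).\tag{3}$$
The module $\Phi_Y(S_\nu)$ is free of rank $\langle\nu,\operatorname{ch}Y\rangle$. Hence the subfunctor $M\mapsto\Phi_Y(M_{\ge j})$ is isomorphic to $\Gamma_\mu$. By Lemma 4.1 we obtain a short exact sequence of exact functors
$$0\to\Gamma_\mu\to\Phi_Y\to\Phi''\to0,\qquad \Phi''(M)=\Phi_Y(M/M_{\ge j}).\tag{4}$$

*Step 2: bijectivity of $\theta$.* By Lemma 4.1 and (3), every exact functor has a filtration whose sections are direct sums of functors $\Gamma_\mu$. By (b), it suffices to treat each $\Gamma_\mu$.

If $\kappa(\mu)>\kappa(\lambda)$, apply (b) to (4).

If $\kappa(\mu)\le\kappa(\lambda)$ and $\mu\ne\lambda$, then $\mu$ does not occur in $\operatorname{ch}P$. Source and target are both zero.

Let $\mu=\lambda$ and $i=\kappa(\lambda)$. Source and target have rank one. Since $P=P_{\ge i}$ and $\operatorname{gr}_iP=S_\lambda$, the generator of $\Gamma_\lambda(P)$ is sent to the natural map
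$$P^*=\operatorname{Hom}_H(P,H_{\ge i})\to\operatorname{Hom}_H(P,\operatorname{gr}_iH)=\Gamma_\lambda(H).$$
This map is surjective because $P$ is projective. Its multiple by $a\in K$ therefore takes values in $\Gamma_\lambda(H)$ only if $a\in R$. So it generates the target of $\theta$.

*Step 3: projectivity of $P^*$.* We show that $\mathrm E(P^*,S_\mu)=0$ for every $\mu$. If $\kappa(\mu)\le\kappa(\lambda)$, this follows from Corollary 3.3, since $P^*\in\mathscr A$ and $\operatorname{ch}P^*=\operatorname{ch}P$.

Otherwise evaluate (4) at $H$. By Lemma 5.1 this gives an admissible sequence
$$0\to S_\mu\to Y^*\to\Phi''(H)\to0.$$
By Step 2, the map $\operatorname{Hom}_H(P^*,Y^*)\to\operatorname{Hom}_H(P^*,\Phi''(H))$ is identified with the surjection $\Phi_Y(P)\to\Phi''(P)$. Hence $\mathrm E(P^*,S_\mu)$ embeds in $\mathrm E(P^*,Y^*)$. The latter is zero because $Y^*$ is injective. ∎

**Proof of Theorem A(2).** Let $R$ be any good base ring. Lemma 5.1 gives $P^*\in\mathscr A$. The finitely generated modules $\mathrm E(P^*,S_\mu)$ vanish after completion at every maximal ideal, by Proposition 5.3. So they vanish, and $P^*\in\operatorname{add}P$. Dualizing gives $P\in\operatorname{add}P^*$. ∎

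## 6. The remaining assertions

Self-duality sharpens Corollary 3.3, even at bad primes.

**Proposition 6.1.** *Over every base ring, $\mathrm E(B_b,B_c)=0$ unless $b<c$. Thus every height function is sorting.*

*Proof.* By Lemma 3.2 we may work over $R_k$. Let $\lambda\in b$ and $U=\{c':c'\ge b\}$. The functor $\Phi=\operatorname{Hom}_H(P(\lambda)^*,-)$ is exact by Proposition 5.3, and $\Phi(H)=P(\lambda)$. Apply Lemma 5.1 to a maximal chain of upper sets passing through $U$.

If $P(\lambda)[U]\ne P(\lambda)$, we obtain an admissible surjection $P(\lambda)\to S_\mu$ with kernel in $\mathscr A$, where the cell of $\mu$ lies outside $U$. Projectivity gives maps $P(\mu)\to P(\lambda)\to P(\mu)$ over the identity of $S_\mu$. Their composite is invertible, since $\operatorname{End}_H(P(\mu))$ is local. This contradicts the indecomposability of $P(\lambda)$, as $\mu\ne\lambda$.

So all constituents of $N=\ker(P(\lambda)\to S_\lambda)$ lie in cells greater than $b$. For every $\nu$, the module $\mathrm E(S_\lambda,S_\nu)$ is a quotient of $\operatorname{Hom}_H(N,S_\nu)$. The claim follows. ∎

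**Proof of Theorem A(1).** Put $\Delta(\lambda)=\operatorname{Hom}_H(P,S_\lambda)$. These modules are $R$-projective, and $\operatorname{Hom}_{A_R}(\Delta(\lambda),\Delta(\mu))=\delta_{\lambda\mu}R$. The regular module is filtered by modules $\Delta(\mu)\otimes_RX$ with $X$ projective over $R$. In particular, every nonzero module receives a nonzero map from some $\Delta(\mu)$.

For $\lambda\in c$, choose a height function $f$ such that $f(c')>f(c)$ exactly when $c'>c$. Lemma 4.2 gives a projective $A_R$-module mapping onto $\Delta(\lambda)$, with kernel filtered by modules $\Delta(\mu)\otimes_RX$ with $\mu>\lambda$. These are the axioms of a highest weight category over $R$, which are equivalent to split quasi-heredity [Ro, §4.1]. ∎

**Proof of Theorem A(3).** By (2), $\mathscr A$ is equivalent to the category of standardly filtered $A_R$-modules. Its injectives correspond to the tilting modules. By Lemma 4.3, $DP$ is an injective cogenerator, so the Ringel dual is $\operatorname{End}_H(DP)^{\rm op}$.

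After the replacement we have $P\cong P^*$. Hence $DP\cong P^\#$, and
$$\operatorname{End}_H(DP)^{\rm op}\cong\operatorname{End}_H(P^\#)^{\rm op}=A_R.$$
Over $K$, this isomorphism matches the simple factors labelled $\lambda$ and $\lambda\otimes\mathrm{sgn}$. By (F3), that relabelling reverses the order, as Ringel duality requires. The ideals of a heredity chain are saturated, hence determined over $K$. So the quasi-hereditary structures correspond. ∎

**Proof of Theorem A(4).** After the replacement, $P$ carries the hyperbolic symmetric form, which is perfect and $H$-invariant. Taking adjoints defines an anti-involution $\sigma$ of $A_R$.

Write $P_K=\bigoplus_\lambda S_{\lambda,K}\otimes V_\lambda$. The invariant form on $S_{\lambda,K}$ is symmetric, so the induced form on $V_\lambda$ is symmetric too. It identifies the $\lambda$-factor of $K\otimes A_R$ with $V_\lambda\otimes V_\lambda$, and $\sigma$ with the flip.

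For an upper set $U$, the ideal $\mathfrak a_U=\operatorname{Hom}_H(P,P[U])$ is the intersection of $A_R$ with the corresponding simple factors. It is therefore $\sigma$-stable.

We have $P=\Phi(H)$ for the exact functor $\Phi=\operatorname{Hom}_H(P^*,-)$. If $c$ is minimal in $U$, Lemma 5.1 gives
$$\mathfrak a_U/\mathfrak a_{U\setminus\{c\}}=\operatorname{Hom}_H(P,\Phi(B_c))=\bigoplus_{\lambda\in c}\Delta(\lambda)\otimes_R\operatorname{Hom}_H(S_\lambda,\Phi(B_c)),\tag{5}$$
independently of $U$.

The $\lambda$-summand of (5) is a flip-stable lattice $X\otimes X'\subset V_\lambda\otimes V_\lambda$, where $X=\Delta(\lambda)$ and $X'$ are free. Choose a linear form $\xi$ on $V_\lambda$ with $\xi(X')=R$. Applying $1\otimes\xi$ to $X\otimes X'=X'\otimes X$ gives $X=\xi(X)X'$.

The fractional ideal $\xi(X)$ is thus isomorphic to a summand of $X$, so it is free, say equal to $aR$. If $(x_i)$ is a basis of $X'$, then the elements $ax_i\otimes x_j$ form a basis of the $\lambda$-summand, and $\sigma$ interchanges $i$ and $j$.

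By descending induction on $c$, we lift these elements to $z^\lambda_{ij}\in\mathfrak a_{\{\ge c\}}$ with $\sigma z^\lambda_{ij}=z^\lambda_{ji}$. For $i<j$, choose any lift and use this equation to define $z^\lambda_{ji}$.

For $i=j$, start with any lift $z$. Then $\sigma z-z$ is an anti-invariant element of $\mathfrak a_{\{>c\}}$. By induction and (5), this ideal has a basis permuted by $\sigma$. Since $2$ is not a zero divisor, $\sigma z-z=\sigma z'-z'$ for some $z'\in\mathfrak a_{\{>c\}}$. Take $z^\lambda_{ii}=z-z'$.

The $z^\lambda_{ij}$ form a basis of $A_R$. Modulo $\mathfrak a_{\{>c\}}$, left multiplication acts only on the factor $\Delta(\lambda)$ of (5). So this is a cellular basis with cell modules $\Delta(\lambda)$. ∎

**Proof of Theorem B(1).** Fix a height function, which is sorting by Proposition 6.1. Let $P^\dagger$ and $P^+$ be the left modules dual to $T^\dagger$ and $T^+$. Their opposite endomorphism rings are $A^\dagger$ and $A^+$. The constructions in [DPS17] and [DPS22, Chs. 2–3] give the following properties.

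* The height filtration of each module has sections that are sums of left cell modules. Each left cell module is the top section of a direct summand.
* An extension of $P^\dagger$ by a left cell module splits if it is split exact on the sections of the height filtration.
* The height filtration of $P^+$ stays exact under all functors $M\mapsto M^I:=\bigcap_{s\in I}M^s$. An extension of $P^+$ by a left cell module splits if it is split exact on sections, and if both it and the filtration of its middle term stay exact under these functors.

The functor $M\mapsto M^I$ is represented by the module induced from the largest cell module of $W_I$. This module is projective in $\mathscr A$, by Corollary 3.3 and Lemma 4.3. So all these functors are exact on $\mathscr A$.

We have $P^+\in\mathscr A$. By Lemma 4.1, every admissible extension of $P^+$ by a left cell module meets the conditions in the third property, and hence splits. Thus $P^+$ is a projective generator.

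Now let $X$ be a left cell module of height $i$. The second property shows that
$$\operatorname{Ext}^1_H(P^\dagger,X)\to\operatorname{Ext}^1_H(P^\dagger_{\ge i},X)$$
is injective. After the stated localization, each $C_s/(v_s+v_s^{-1})$ is an idempotent, so every short exact sequence is admissible. The target then vanishes by Proposition 6.1, and $P^\dagger$ becomes a projective generator. ∎

**Proof of Theorem B(2).** Let $Q$ be a projective generator of $\widehat{\mathcal O}$. Every morphism $\bar Q\to\bar M'$ lifts. So Proposition 3.1 shows that $\mathrm{KZ}\,Q$ is a projective generator of $\mathscr A$ over $R_k$. Full faithfulness on projectives gives $\widehat{\mathcal O}\simeq A_{R_k}\text{-mod}$.

The natural map
$$\operatorname{Hom}_{\widehat{\mathcal O}}(Q,M)\to\operatorname{Hom}_H(\mathrm{KZ}\,Q,\mathrm{KZ}\,M)$$
is bijective for projective $M$. Both sides are exact on standardly filtered objects, so it is bijective for those objects too. Hence $\Delta_{\mathcal O}(\lambda)$ corresponds to $\Delta(\lambda)$. Reduce modulo $h$ and apply A(1). ∎

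**Proof of Theorem B(3).** Work over $\mathcal Z$ with an injective height function. Take $P=\bigoplus_cP_{B_c}$ as in Lemma 4.2. Let $c$ have height $i$, let $e$ be the idempotent belonging to $P_{B_c}$, and put $A'=A/\operatorname{Hom}_H(P,P_{>i})$. Then
$$A'e=\operatorname{Hom}_H(P,B_c),\qquad eA'e=\operatorname{End}_H(B_c)^{\rm op}=\mathcal Z\otimes J_c.$$
The ideal $\operatorname{Hom}_H(P,\operatorname{gr}_iP)$ of $A'$ contains $e$ and lies in $\operatorname{add}A'e$. It therefore equals $A'eA'$ and is projective as a left module. All these modules and quotients are $\mathcal Z$-projective, so the statements persist over $F$.

If $F\otimes J$ is semisimple, these ideals form a heredity chain. Quasi-hereditary algebras have finite global dimension.

Conversely, work over $F$ and suppose that $A'$ has finite global dimension. An idempotent ideal that is projective as a left module has the property that inflation from its quotient preserves all Ext groups [DPS18, Rem. 3.3(a)]. So $A'/A'eA'$ has finite global dimension.

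Also, $eA'=e(A'eA')$ is projective over $eA'e$. Multiplication by $e$ therefore preserves projective resolutions, and $eA'e$ has finite global dimension.

Starting from $F\otimes A$ and descending through the cells, we find that every $F\otimes J_c$ has finite global dimension. These algebras are symmetric by (F2), so they are semisimple. ∎
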